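\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{pro}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A Short Proof of Two Finiteness Theorems on Oda's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short elementary proof of two theorems of He Xin on the multiplication of sections of nef line bundles on a projective toric variety. If the polytope of an ample line bundle has no parallel edges, the cokernels have bounded dimension. On a smooth threefold the same holds when the first line bundle is ample, and the cokernels vanish for all but finitely many choices of that line bundle. Carath\'eodory's theorem reduces both results to statements in which one polytope is enlarged by a cone. The covering theorem for smooth polygons, which is needed for threefolds, is proved by a minimality argument.

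\section{Introduction}

Two nef line bundles $L_1,L_2$ on a projective toric variety $X$ give rise to a multiplication map
\[\Phi_{L_1,L_2}: H^0(X,L_1)\otimes H^0(X,L_2)\rightarrow H^0(X,L_1\otimes L_2).\]
Oda \cite{oda} asked whether it is onto when $X$ is smooth and $L_1$ is ample. Write $M$ for the character lattice and $P,Q\subset M_\R$ for the polytopes of $L_1,L_2$. Then $\dim\coker\Phi_{L_1,L_2}$ is the number of points in
\[\big((P+Q)\cap M\big)\setminus\big((P\cap M)+(Q\cap M)\big).\]
We call these points the \emph{gaps} of the pair $(P,Q)$.

Fakhruddin \cite{fak} answered the question affirmatively for surfaces, and Haase, Nill, Paffenholz and Santos \cite{hnps} showed that smoothness is not needed there. In any dimension there are positive results for high multiples of one polytope \cite{ew,bgt}, for multiples of a polytope with long edges \cite{gub}, and for pairs in which the edges of $P$ are long compared with those of $Q$ \cite{hh}. Ample line bundles on smooth toric threefolds are now known to be projectively normal. The first proof was produced by AI and communicated by Micha{\l}ek, and Curtis and Liu \cite{cl} gave a shorter one. This settles the case of a threefold with $L_2$ a power of $L_1$. The usual passage from a pair to a single polytope raises the dimension, and as far as we know the question for arbitrary pairs on threefolds is open.

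For a fixed variety, He Xin \cite{he} obtained the following two results. The purpose of this paper is to prove them more simply.

\begin{thm}\label{t1}
Let $X$ be a projective toric variety such that the polytope of an ample line bundle has no two parallel edges. Then $\dim\coker\Phi_{L_1,L_2}$ is bounded as $L_1,L_2$ range over all nef line bundles.
\end{thm}

\begin{thm}\label{t2}
Let $X$ be a smooth projective toric threefold. All but finitely many ample line bundles $L_1$ have the property that $\Phi_{L_1,L_2}$ is surjective for every nef $L_2$. Moreover, $\dim\coker\Phi_{L_1,L_2}$ is bounded as $L_1$ ranges over all ample and $L_2$ over all nef line bundles.
\end{thm}

We use only the toric dictionary and elementary convexity. None of the results on Oda's question quoted above enters the proofs.

\subsection*{Strategy of the Proof and Outline of the Paper}\hfill

Write $P$ and $Q$ as sums of generators of the nef semigroup. By Carath\'eodory's theorem, used as in \cite{ew,bgt}, a lattice point of $P+Q$ is a point of a fixed finite set plus a sum of vertices of the generators. If a vertex occurs many times, we may in effect add the tangent cone at that vertex to $P$ or to $Q$. If two vertices of one generator occur many times, we may add the tangent cone along an edge. Proposition \ref{red} makes this precise, and Theorem \ref{t1} follows in a few lines. This step replaces the linear subsets, the dimension lowering process and the quasi-coverings of \cite{he}.

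In Section \ref{s3fold} we show that on a smooth threefold the gaps disappear when any ray is added to $P$, or when the cone along an edge is added to $Q$. This gives Theorem \ref{t2}, and Section \ref{sexp} records an explicit bound. Several ideas in Section \ref{s3fold} come from \cite{he}: studying a polytope plus a cone, covering the facets of $P+Q$ by translates of those of $P$, passing to the next lattice layer at a unimodular triangle, and projecting along an edge.

The facets are covered by means of Theorem \ref{t3}, which is also due to He Xin. Its proof in \cite{he} is an induction on the Picard number with a long case analysis of translation vectors. In Section \ref{spoly} we instead shrink $Q$ as far as possible while a given point stays in $P+Q$. This leaves two short cases. The tool for shrinking $Q$ is Lemma \ref{hull}, which is due to Fakhruddin.

\subsection*{Conventions and Notations}\hfill

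$\Sigma$, $d$: the fan and the dimension of $X$;

$\Sigma(1)$: the primitive generators of the rays of $\Sigma$, viewed as linear forms on $M_\R$;

$h_S(\rho)$: the minimum of a linear form $\rho$ on a set $S$;

$F_\rho(P)$: the face of $P$ on which $\rho$ is minimal;

$C^\vee$: the cone of linear forms that are non-negative on a cone $C$;

$\Delta$: the triangle with vertices $(0,0),(1,0),(0,1)$.

A \emph{unimodular triangle} is a polygon lattice equivalent to $\Delta$. A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. The length of a segment of rational direction is measured in units of the primitive vector of that direction. Cones are convex and contain $0$.

\section{Preliminaries}

\subsection{Nef Polytopes and Edge Cones}\label{dict}\hfill

Call a lattice polytope, of any dimension, \emph{nef} if $\Sigma$ refines its normal fan, and \emph{ample} if $\Sigma$ equals its normal fan. We recall some standard facts \cite[Chapters 4 and 6]{cls}. Nef (resp.\ ample) line bundles correspond to nef (resp.\ ample) polytopes up to lattice translation, and tensor products correspond to Minkowski sums. Both $h_P(\rho)$ and $F_\rho(P)$ are additive in $P$. A nef polytope $P$ is defined by the inequalities $\rho\geq h_P(\rho)$, $\rho\in\Sigma(1)$.

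The nef cone is rational polyhedral, so the semigroup of nef line bundles is finitely generated. We fix nef polytopes $B_1,\dots,B_r$, none of them a point, such that every nef polytope is a lattice translate of some $\sum_j a_jB_j$ with $a_j\in\Z_{\geq0}$. Whether such a sum is ample depends only on which $a_j$ are nonzero. Let $V_j$ be the vertex set of $B_j$ and $n_j=\#V_j$.

The tangent cone of a polytope $B$ at a point $z\in B$ is the increasing union
\[C(B,z)=\bigcup_{t>0}t(B-z).\]
It is dual to the normal cone of the smallest face containing $z$.

\begin{definition}
An edge cone is a cone $C(B,z)$, where $B$ is nef and $z$ lies in the relative interior of an edge $e$ of $B$. Here a segment counts as an edge of itself.
\end{definition}

The largest linear subspace of such a cone $C$ is the line parallel to $e$. Since $\Sigma$ refines the normal fan of $B$, the dual $C^\vee$ is a union of $(d-1)$-dimensional cones of $\Sigma$, all orthogonal to $e$. Note also that if $B$ is nef and $z\in B$ is not a vertex, then $C(B,z)$ contains an edge cone, namely that of any edge of the smallest face containing $z$.

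\subsection{Smooth Polytopes near a Facet}\hfill

\begin{lem}\label{strip}
Let $E$ be an edge of a smooth polygon $P$ which is not a unimodular triangle. In suitable affine lattice coordinates $E=[0,\ell]\times\{0\}$, the inner normal of $E$ is $x_2$, and those of the adjacent edges are $x_1$ and $cx_2-x_1$ with $c\in\Z$. For $0\leq t\leq1$ the section of $P$ at $x_2=t$ is $[0,\ell+ct]$, and $\ell+ct\geq1$.
\end{lem}

\begin{proof}
Take an endpoint of $E$ as the origin and the primitive edge vectors there as a basis. By smoothness the other edge at $(\ell,0)$ has primitive vector $(c,1)$. Both adjacent edges reach height $1$, which gives the sections. If $\ell+c=0$, then $P$ is the triangle with vertices $(0,0),(\ell,0),(0,1)$. Smoothness at $(0,1)$ then forces $\ell=1$, which is excluded. Hence $\ell\geq1$ and $\ell+c\geq1$.
\end{proof}

\begin{lem}\label{tri}
Let $X$ be a smooth threefold, $P$ ample and $Q$ nef, and suppose that $(P,Q)$ has a gap. Let $\rho\in\Sigma(1)$ be such that $F_\rho(P)$ is a unimodular triangle, and let $E$ be one of its edges. After lattice translations of $P$ and $Q$, there are lattice coordinates and integers $c\geq1$, $k\geq0$ such that $\rho=x_3$, the other facet of $P$ through $E$ has inner normal $x_2$, and
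\begin{align*}
F_\rho(P)&=\Delta\times\{0\}, & P\cap\{x_3=1\}&=(1+c)\Delta\times\{1\},\\
F_\rho(Q)&=k\Delta\times\{0\}, & (P+Q)\cap\{x_3=1\}&\subseteq(1+c+k)\Delta\times\{1\}.
\end{align*}
\end{lem}

\begin{proof}
Take an endpoint of $E$ as the origin and the primitive edge vectors there as a basis, ordered so that $E$ is on the $x_1$-axis and $F_\rho(P)=\Delta\times\{0\}$. By smoothness the three adjacent facets have inner normals $x_1$, $x_2$ and $\eta=cx_3-x_1-x_2$ with $c\in\Z$. The three edges leaving $F_\rho(P)$ have primitive vectors $(0,0,1)$, $(c,0,1)$, $(0,c,1)$. This gives the section of $P$ at height $1$. Translate $Q$ so that $h_Q(x_i)=0$ for $i=1,2,3$, and put $k=-h_Q(\eta)$. The vertices of $Q$ belonging to the three maximal cones through $\rho$ are $0$, $(k,0,0)$, $(0,k,0)$, so $F_\rho(Q)=k\Delta\times\{0\}$. The last inclusion holds because $x_1,x_2\geq0$ and $\eta\geq-1-k$ on $P+Q$.

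Suppose that $c\leq0$. Then $P$ projects onto $\Delta$ and $Q$ onto $k\Delta$. The vertices of $P$ lie over those of $\Delta$, so $P$ has one top facet, one bottom facet, and otherwise only vertical facets. Therefore
\[P=\{(y,t)\mid y\in\Delta,\ 0\leq t\leq f(y)\},\qquad Q=\{(y,t)\mid y\in k\Delta,\ 0\leq t\leq g(y)\},\]
where $f,g$ are integral affine functions with the same linear part, non-negative on $\Delta$ and $k\Delta$ respectively. Given a lattice point $(y,t)$ of $P+Q$, write $y=y'+y''$ with lattice points $y'\in\Delta$ and $y''\in k\Delta$. Then $0\leq t\leq f(y')+g(y'')$, so $t$ is the sum of an integer in $[0,f(y')]$ and one in $[0,g(y'')]$. Thus $(P,Q)$ has no gap, a contradiction.
\end{proof}

\section{Reduction to Cones and Proof of Theorem \ref{t1}}

\begin{definition}
A cone $C\subseteq M_\R$ fills the ordered pair $(P,Q)$ if
\[(P+Q)\cap M\subseteq\big((P+C)\cap M\big)+(Q\cap M).\]
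\end{definition}

If $C$ fills a pair, so does every larger cone. A pair without gaps is filled by every cone, in either order.

\begin{pro}\label{red}
1) Suppose that every ray fills every pair $(P,Q)$ with $P$ ample and $Q$ nef. Then, up to lattice translation, there are only finitely many ample $P$ such that $(P,Q)$ has a gap for some nef $Q$.

2) Let $\mathcal P$ be the class of all pairs $(P,Q)$ of nef polytopes, or the class of those with $P$ ample. Suppose that every edge cone fills both $(P,Q)$ and $(Q,P)$ whenever $(P,Q)\in\mathcal P$. Then the number of gaps is bounded on $\mathcal P$.
\end{pro}

The proof uses the following well-known fact (cf.\ \cite{ew,bgt}).

\begin{lem}\label{car}
Let $B\subset M_\R$ be a polytope and $a\geq d$ an integer. Every point of $aB$ is the sum of a point of $dB$ and $a-d$ vertices of $B$, with repetitions allowed.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem the point is a combination of at most $d+1$ vertices with non-negative coefficients of sum $a$. If $a>d$, some coefficient is at least $1$. Subtract that vertex and repeat.
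\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Call $\sum_j a_jB_j$ \emph{small} if all $a_j\leq d$. There are finitely many small polytopes, and finitely many points $z=\frac12(v+v')$ with $v,v'\in V_j$, where $v=v'$ is allowed. So there is an integer $\kappa\geq1$ with the following property: whenever $P',Q'$ are small and one of the cones $C(B_j,z)$ fills $(P',Q')$, we have
\begin{equation}\label{kappa}
(P'+Q')\cap M\subseteq\big((P'+\kappa(B_j-z))\cap M\big)+(Q'\cap M).
\end{equation}

Now let $m$ be a gap of $P=\sum_j a_jB_j$ and $Q=\sum_j b_jB_j$. Put
\[P'=\sum_j\min(a_j,d)B_j,\qquad Q'=\sum_j\min(b_j,d)B_j.\]
These polytopes are small, and $P'$ is ample if $P$ is. By Lemma \ref{car},
\begin{equation}\label{dec}
m=m'+\sum_j\sum_{v\in V_j}(a_{jv}+b_{jv})v,\qquad m'\in(P'+Q')\cap M,
\end{equation}
where $a_{jv},b_{jv}\in\Z_{\geq0}$ satisfy $\sum_va_{jv}=\max(a_j-d,0)$ and $\sum_vb_{jv}=\max(b_j-d,0)$. Hence $m'$ is a gap of the following lattice translates of $P$ and $Q$:
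\[\tilde P=P'+\sum_{j,v}a_{jv}(B_j-v),\qquad \tilde Q=Q'+\sum_{j,v}b_{jv}(B_j-v).\]
Each $B_j-v$ is convex and contains $0$. Therefore $\tilde Q\supseteq Q'$, and if $a_{jv},a_{jv'}\geq\kappa$, then $\tilde P\supseteq P'+\kappa(B_j-z)$ for $z=\frac12(v+v')$. In that case (\ref{kappa}) fails at $m'$, so $C(B_j,z)$ does not fill $(P',Q')$. In the same way, if $b_{jv},b_{jv'}\geq\kappa$, then $C(B_j,z)$ does not fill $(Q',P')$.

For 1), take $v=v'$. The cone $C(B_j,v)$ contains a ray, so it fills $(P',Q')$. Thus all $a_{jv}<\kappa$, and $a_j<d+\kappa n_j$ for every $j$.

For 2), take $v\neq v'$. Then $z$ is not a vertex, so $C(B_j,z)$ contains an edge cone and fills both $(P',Q')$ and $(Q',P')$. Thus each tuple $(a_{jv})_v$ or $(b_{jv})_v$ has at most one entry $\geq\kappa$. Its sum does not depend on $m$, so there are at most $n_j\kappa^{n_j-1}$ possibilities for it. By (\ref{dec}) the number of gaps is at most
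\[\#\big((P'+Q')\cap M\big)\cdot\prod_j\big(n_j\kappa^{n_j-1}\big)^2,\]
which is bounded since $P'$ and $Q'$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $C$ be an edge cone and let $P,Q$ be nef. The $(d-1)$-dimensional cones of $\Sigma$ that make up $C^\vee$ lie in one hyperplane, so they correspond to parallel edges of an ample polytope. By hypothesis there is only one of them, that is, $C^\vee\in\Sigma$. As $Q$ is nef, some vertex $q$ of $Q$ minimizes all the forms in $C^\vee$, which means that $Q-q\subseteq C$. For $m\in(P+Q)\cap M$ we get $m-q\in(P+C)\cap M$. So $C$ fills every pair of nef polytopes, and Proposition \ref{red} 2) applies.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3fold}

In this section $X$ is a smooth threefold, $P$ is ample and $Q$ is nef. We verify the hypotheses of Proposition \ref{red}. In doing so we may assume that $(P,Q)$ has a gap, so that Lemma \ref{tri} is available.

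\subsection{Rays and the Surjectivity of $\Phi_{L_1,L_2}$}\hfill

\begin{pro}\label{ray}
For every nonzero $u\in M_\R$, the ray $\R_{\geq0}u$ fills $(P,Q)$.
\end{pro}

\begin{proof}
Let $m\in(P+Q)\cap M$, and let $x$ be the last point of the half-line $m-\R_{\geq0}u$ that lies in $P+Q$. It suffices to find a point of the segment $[x,m]$ in $P+q$ for some $q\in Q\cap M$, since then $m-q\in P+\R_{\geq0}u$.

The point $x$ lies on a facet $F_\rho(P)+F_\rho(Q)$ of $P+Q$. The polygon $F_\rho(P)$ is smooth and its normal fan refines that of $F_\rho(Q)$. If it is not a unimodular triangle, Theorem \ref{t3} gives $x\in F_\rho(P)+(F_\rho(Q)\cap M)$.

Otherwise use the coordinates of Lemma \ref{tri}. If $m$ has height $x_3=0$, it is a lattice point of $(1+k)\Delta$, hence the sum of lattice points of $\Delta$ and $k\Delta$. If not, $[x,m]$ contains a point $x'$ of height $1$, and $x'\in((1+c)\Delta+k\Delta)\times\{1\}$. Since $c\geq1$, Theorem \ref{t3} provides a lattice point $q\in k\Delta\times\{0\}\subseteq Q$ with $x'-q\in(1+c)\Delta\times\{1\}\subseteq P$.
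\end{proof}

\subsection{Edge Cones and the Boundedness of $\dim\coker\Phi_{L_1,L_2}$}\hfill

\begin{pro}\label{edge}
Every edge cone $C$ fills $(Q,P)$.
\end{pro}

\begin{proof}
By Proposition \ref{ray} every lattice point of $P+Q$ lies in $((P+C)\cap M)+(Q\cap M)$. It is therefore enough to prove that $(P+C)\cap M\subseteq(P\cap M)+C$.

\smallskip
\emph{Step 1. Projection to the plane.} Let $u$ be a primitive vector spanning the line contained in $C$, and let $\pi$ be the projection induced by $M\rightarrow\bar M=M/\Z u$. The cone $\bar C=\pi(C)$ contains no line, and $C=\pi^{-1}(\bar C)$. Put
\[Z=\pi(P)+\bar C,\qquad K=\pi\big(P\cap(P-u)\big).\]
The convex set $K\subseteq Z$ consists of the points over which the fiber of $P$ has length at least $1$. Every lattice point of $K$ is thus the image of a lattice point of $P$, and it suffices to show that
\begin{equation}\label{goal}
Z\cap\bar M\subseteq(K\cap\bar M)+\bar C.
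\end{equation}

The support function of $Z$ is the restriction of $h_P$ to $C^\vee$, which is a union of two-dimensional cones of $\Sigma$. As $P$ is ample, these cones are the normal cones of the vertices of $Z$. So every vertex of $Z$ is the image of an edge of $P$ parallel to $u$, and the two edges of $Z$ at this vertex have the same inner normals as the two facets of $P$ through that edge. In particular $K$ contains the vertices of $Z$. This proves (\ref{goal}) if $Z$ is bounded or has only one vertex.

In the remaining case the boundary of $Z$ consists of a polygonal path $\Gamma\subseteq K$ with endpoints $p_1\neq p_2$ and two unbounded edges $p_i+\R_{\geq0}w_i$. Here $w_1,w_2\in\bar M$ are primitive and generate $\bar C$, and possibly $w_1=w_2$. Let $\alpha_1,\alpha_2\in\Sigma(1)$ be the inner normals of the unbounded edges.

\smallskip
\emph{Step 2. For $i=1,2$ there is a lattice point $g_i\in\Gamma$ with $g_i+w_i\in K$ and $\alpha_i(g_i)\leq\alpha_i(p_i)+1$.}
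Let $E$ be the edge of $P$ over $p_i$. It is an edge of the facet $F=F_{\alpha_i}(P)$, and the fiber of $P$ over $p_i+w_i$ is the section of $F$ at lattice distance $1$ from $E$. If $F$ is not a unimodular triangle, Lemma \ref{strip} shows that $g_i=p_i$ will do.

Otherwise use the coordinates of Lemma \ref{tri}, in which $\pi=(x_2,x_3)$, $p_i=(0,0)$, $w_i=(1,0)$ and $\alpha_i=x_3$. The bounded edge of $Z$ at $p_i$ lies on the line $x_2=0$, so it contains $g_i=(0,1)$. The fiber of $P$ over $g_i+w_i=(1,1)$ has length $c\geq1$.

\smallskip
\emph{Step 3. Proof of (\ref{goal}).} Let $y\in Z\cap\bar M$. We may assume that $y$ lies in none of the sets $p_i+\bar C$ and $g_i+\bar C$. Then $y$ is on neither unbounded edge, so $\alpha_i(y)\geq\alpha_i(p_i)+1\geq\alpha_i(g_i)$ for $i=1,2$. We claim that, after exchanging the indices if necessary,
\begin{equation}\label{between}
\alpha_1(g_1)\leq\alpha_1(y)\leq\alpha_1(g_2)\qquad\text{and}\qquad g_2+w_1\in K.
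\end{equation}
If $w_1=w_2$, then $\alpha_2=-\alpha_1$ and this is clear. If $w_1\neq w_2$, then $\bar C=\{\alpha_1\geq0,\ \alpha_2\geq0\}$. Since $y\notin g_i+\bar C$, we get
\[\alpha_1(g_1)\leq\alpha_1(y)<\alpha_1(g_2),\qquad \alpha_2(g_2)\leq\alpha_2(y)<\alpha_2(g_1).\]
So in real affine coordinates with $w_2=(1,0)$, $w_1=(0,1)$ and a suitable origin, $g_1=(0,t)$ and $g_2=(s,0)$ with $s,t>0$. By symmetry assume $s\leq t$. The set $K$ contains $(0,t+1)$ and $(s+1,0)$, hence $(s,\frac{t+1}{s+1})$. It also contains $(s,0)$, hence $(s,1)=g_2+w_1$. This proves (\ref{between}).

By (\ref{between}) the line $\Lambda=y+\R w_1$ meets the segment $[g_1,g_2]$, and $K$ contains $[g_1,g_2]+[0,w_1]$. So $\Lambda\cap K$ has length at least $1$. The line also meets the path $\Gamma$, which passes through $g_1$ and $g_2$, at some point $z\in K$. The inner normal of a bounded edge of $Z$ is positive on $w_1$, so $\Lambda\cap Z=z+\R_{\geq0}w_1$. It follows that $[z,z+w_1]\subseteq K$, and that $y-nw_1$ lies in this segment for some integer $n\geq0$. Thus $y\in(K\cap\bar M)+\bar C$.
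\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first assertion follows from Proposition \ref{ray} and Proposition \ref{red} 1). An edge cone fills $(P,Q)$ because it contains a ray, and it fills $(Q,P)$ by Proposition \ref{edge}. So the second assertion follows from Proposition \ref{red} 2).
\end{proof}

\section{An Explicit Estimate for the Exceptional Set}\label{sexp}

Let $X$ still be a smooth threefold. Fix a basis of $M$, and let $D$ be the diameter of $B_1+\dots+B_r$ in the maximum norm.

\begin{pro}
If $P=\sum_ja_jB_j$ is ample and $a_j\geq3+6Dn_j$ for some $j$, then $(P,Q)$ has no gap for any nef $Q$.
\end{pro}

\begin{proof}
Let $P',Q'$ be small with $P'$ ample, and let $v\neq v'$ be vertices of $B_j$. By Proposition \ref{ray} a lattice point $m$ of $P'+Q'$ can be written as $p+q+t(v'-v)$ with $p\in P'$, $q\in Q'\cap M$ and $t\geq0$. Both $m$ and $p+q$ lie in $P'+Q'$, whose diameter is at most $6D$. Hence $t\leq6D$, and (\ref{kappa}) holds for $z=v$ with $\kappa=6D$. These are the only instances of (\ref{kappa}) used in the proof of Proposition \ref{red} 1), so a gap would force $a_j<3+6Dn_j$.
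\end{proof}

\section{Covering by Translates of a Smooth Polygon}\label{spoly}

In this section $X$ is a smooth surface. Of the preceding results we use only Lemma \ref{strip}.

\begin{thm}\label{t3}
Let $P$ be ample and not a unimodular triangle, and let $Q$ be nef. Then
\[P+Q=P+(Q\cap M).\]
\end{thm}

In the language of \cite{hh}, the pair $(Q,P)$ is convex-normal. The proof needs the following lemma, which is essentially \cite[Lemma 3]{fak}.

\begin{lem}\label{hull}
For a finite nonempty set $S\subset M$, the polytope
\[\langle S\rangle=\{x\in M_\R\mid\rho(x)\geq h_S(\rho)\text{ for all }\rho\in\Sigma(1)\}\]
is nef, and $h_{\langle S\rangle}(\rho)=h_S(\rho)$ for all $\rho\in\Sigma(1)$.
\end{lem}

\begin{proof}
The second assertion holds because $S\subseteq\langle S\rangle$. Let $\rho,\rho'\in\Sigma(1)$ span a two-dimensional cone of $\Sigma$. By smoothness the point $v$ with $\rho(v)=h_S(\rho)$ and $\rho'(v)=h_S(\rho')$ is a lattice point. It suffices to show that $v\in\langle S\rangle$, for then $v$ minimizes on $\langle S\rangle$ all the forms in this cone. Any $\eta\in\Sigma(1)$ equals $a\rho+b\rho'$ with $a\leq0$ or $b\leq0$, say $b\leq0$. Choose $s\in S$ with $\rho(s)=\rho(v)$. As $\rho'(s)\geq\rho'(v)$, we get $\eta(v)\geq\eta(s)\geq h_S(\eta)$.
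\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $x\in P+Q$. Replacing $Q$ by a smaller polytope, we may assume that it is minimal under inclusion among the nef polytopes with $x\in P+Q$. If $Q$ is a point we are done. Otherwise let $F$ be a face of least dimension among the $F_\eta(Q)$, $\eta\in\Sigma(1)$. Then $F\neq Q$, so $S=(Q\setminus F)\cap M$ is nonempty.

The nef polytope $\langle S\rangle$ is contained in $Q$ and misses $F$. By minimality $x\notin P+\langle S\rangle$, so there is $\rho\in\Sigma(1)$ with
\begin{equation}\label{low}
\rho(x)<h_P(\rho)+\rho(q)\qquad\text{for all }q\in S.
\end{equation}
On the other hand $\rho(x)\geq h_P(\rho)+h_Q(\rho)$. So no vertex of $F_\rho(Q)$ is in $S$, that is, $F_\rho(Q)\subseteq F$. By the choice of $F$ we have $F_\rho(Q)=F$.

\smallskip
\emph{Case 1: $F$ is a vertex.} Translate $Q$ and $x$ so that $F=\{0\}$. Let $w_1,w_2\in S$ be the primitive edge vectors of $Q$ at $0$, with $w_1=w_2$ if $Q$ is a segment, and let $C\supseteq Q$ be the cone they generate. Since $\rho(w_i)>0$, the set
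\[T=\{y\in P+C\mid\rho(y)\leq\rho(x)\}\]
is a polytope. It contains $x$, and its vertices lie on the boundary of $P+C$.

This boundary consists of a part of the boundary of $P$ and two unbounded edges $p_i+\R_{\geq0}w_i$. The inner normals of the latter belong to $\Sigma(1)$ because $Q$ is nef. So each unbounded edge begins with an edge of $P$, and $[p_i,p_i+w_i]\subseteq P$. By (\ref{low}),
\[\rho(p_i+w_i)\geq h_P(\rho)+\rho(w_i)>\rho(x),\]
so $T$ meets the unbounded edges only within these two segments. Hence all vertices of $T$ lie in $P$, and $x\in P\subseteq P+(Q\cap M)$.

\smallskip
\emph{Case 2: $F$ is an edge.} Then every $F_\eta(Q)$ is an edge, so $Q$ has the same normal fan as $P$. Use the coordinates of Lemma \ref{strip} for $E=F_\rho(P)$, and translate $Q$ and $x$ so that $F=[0,b]\times\{0\}$. Write $x=(s,t)$. Since $(0,1)\in S$, (\ref{low}) gives $t<1$. The inequalities defining $P+Q$ give $t\geq0$ and $0\leq s\leq\ell+ct+b$. The section of $P$ at height $t$ is $[0,\ell+ct]$ and has length at least $1$, so its translates by $0,1,\dots,b$ cover $[0,\ell+ct+b]$. Hence $x\in P+(F\cap M)$.
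\end{proof}

\end{document}
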